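\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
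\DeclareMathOperator{\gr}{gr}
\newcommand{\HFh}{\widehat{\HF}}
\newcommand{\HFred}{\HF_{\mathrm{red}}}
\newcommand{\CFKR}{\CFK_{\cR}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\lt}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}

\begin{document}

\title[Heegaard Floer rank and homology cobordism]{Heegaard Floer rank in a
homology cobordism class\\ via bordered Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Heegaard Floer homology $\HFh$ of an integer homology sphere
that bounds an integer homology ball can have rank $3$ modulo $4$. This answers
a question of Dunfield, Gong, Hockenhull, Marengon, and Willis. More generally,
every odd residue class, for every even modulus, is attained by infinitely many
hyperbolic homology spheres that bound homology balls, and no nonconstant
function of the rank is a homology cobordism invariant. The proof uses pairing
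theorems to reduce the problem to a calculation with one type~$D$ structure on
fourteen generators, which we carry out by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Heegaard Floer homology, introduced by Ozsv\'ath and Szab\'o
\cite{OS04a,OS04b}, associates to a closed, oriented $3$-manifold $Y$ a
finite-dimensional vector space $\HFh(Y)$ and an $\F[U]$-module $\HF^-(Y)$. We
take coefficients in $\F=\Z/2\Z$ throughout. When $Y$ is an integer homology
sphere, the torsion submodule of $\HF^-(Y)$ has the form
\[
  \HFred(Y)\cong \F[U]/U^{k_1}\oplus\dotsb\oplus\F[U]/U^{k_\ell},
\]
and $\rk\HFh(Y)=2\ell+1$. These groups are not invariant under (smooth, integer)
homology cobordism. They are nonetheless the source of many invariants of the
homology cobordism group $\Theta^3_\Z$, such as the correction term $d$
\cite{OS03} and the homomorphisms of Dai, Hom, Stoffregen, and Truong
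\cite{DHST23}.

It is natural to ask what the groups as a whole remember about the homology
cobordism class. One restriction has long been known. If $Y$ bounds a homology
ball, then $d(Y)=0$ and the Casson invariant of $Y$ is even, so
$k_1+\dotsb+k_\ell$ is even by \cite[Theorem~1.3]{OS03}. Motivated by the
Fox--Milnor theorem, Dunfield, Gong, Hockenhull, Marengon, and Willis
\cite{DGHMW23} conjectured congruences modulo $4$ for the ranks of the knot
homologies of ribbon knots, and tested them on 2.4 million examples. For closed
manifolds, they asked whether the number $\ell$ must be even as well.

\begin{question}[{\cite[Question~1.13]{DGHMW23}}]
If an integer homology sphere $Y$ bounds an integer homology ball, is
$\rk\HFh(Y)\equiv1\pmod4$?
\end{question}

Since the rank is multiplicative under connected sum, a positive answer would
give a homomorphism $\Theta^3_\Z\to(\Z/4\Z)^\times$. As observed in
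\cite{DGHMW23}, this would be a candidate for detecting $2$-torsion in
$\Theta^3_\Z$, which neither a $\Z$-valued homomorphism nor the Rokhlin
invariant \cite{Man16} can do. The congruence does hold for $1/n$-surgeries on
ribbon knots of fusion number one, by the description of their knot Floer
complexes in \cite{HKP21,DGHMW23}.

In this paper, we answer the question in the negative. Write $T_{p,q}$ for the
$(p,q)$-torus knot and $-K$ for the reverse of the mirror of $K$. Let
\[
  K_0=T_{4,5}\mathbin{\#}T_{4,5}\mathbin{\#}-T_{4,9}.
\]
For $q\in\{1,-2\}$, let $J_q$ be the $(3,q)$-cable of $K_0$, and let
\[
  P_q=T_{5,8}\mathbin{\#}J_q\mathbin{\#}-J_q .
\]

\begin{maintheorem}
\label{thm:main}
For every positive odd integer $n$, the integer homology sphere
\[
  Y_n=S^3_{1/n}(P_1)\mathbin{\#}-S^3_{1/n}(P_{-2})
\]
bounds an integer homology ball, and $\rk\HFh(Y_n)\equiv3\pmod4$. Moreover,
$\rk\HFh(Y_n)\equiv1\pmod n$.
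\end{maintheorem}

In particular, $\HFred(Y_n)$ has an odd number of cyclic summands of even
length. The manifolds $Y_n$ are reducible, but this is not essential, and
neither is the modulus $4$.

\begin{maintheorem}
\label{thm:residues}
Let $Y$ be an integer homology sphere, let $m$ be a positive integer coprime to
$\rk\HFh(Y)$, and let $r$ be odd. There are infinitely many hyperbolic integer
homology spheres $Y'$, homology cobordant to $Y$, with
\[
  \rk\HFh(Y')\equiv r\pmod{2m}.
\]
\end{maintheorem}

The hypothesis on $m$ is automatic when $Y=S^3$, or when $m$ is a power of $2$.
Thus, the ranks for boundaries of homology balls satisfy no congruence other
than being odd. We also obtain the following.

\begin{maincorollary}
\label{cor:function}
A homology cobordism invariant of integer homology spheres that depends only on
$\rk\HFh$ is constant.
\end{maincorollary}

Our strategy resembles that of Vela-Vick and Wong \cite{VW18}. They verify a
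relation among three type~$D$ structures with very few generators, and let the
bordered--sutured pairing theorem carry it to tangles in every $3$-manifold, so
that the invariant of the rest of the manifold never has to be computed. We do
not use their skein triangle, but we too avoid a global computation. The complexes of $P_1$ and
$P_{-2}$ are far too large to write down, and we never compute the rank of
$\HFh(Y_n)$. Instead, we treat knot Floer complexes as type~$D$ structures over
$\F[U,V]/(UV)$, and use two pairing theorems: the K\"unneth formula, and the
cabling formula that Hanselman and Watson \cite{HW23} derived from bordered
Floer homology \cite{LOT18,HRW24}.

These show that the complexes of $J_1$ and $J_{-2}$ have the same closed
summands. When we compare $P_1$ with $P_{-2}$, the term that is quadratic in
these summands therefore cancels. In the linear terms, conjugation symmetry
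matches up all the summands but one, a type~$D$ structure $Z$ with fourteen
generators. The theorem then comes down to the pairings of $Z$ with four
staircases, or duals of staircases; see Proposition~\ref{prop:local}.

Some of the ingredients have appeared before. Tensor products of staircases are
split into a staircase and an acyclic part by Hancock, Hom, and Newman
\cite{HHN13}, and relations between $T_{n,n+1}\mathbin{\#}T_{n,n+1}$ and
$T_{n,2n+1}$ appear in the work of Feller and Krcatovich \cite{FK17}. The
cabling formula is applied to square summands by Hom, Kang, and Park
\cite{HKP21}, and by Hom, Kang, Park, and Stoffregen \cite{HKPS22}, in both
cases to squares of side one. For our purposes, a square of side two is needed;
see Remark~\ref{rmk:why}.

We do not know whether the homology ball in Theorem~\ref{thm:main} can be
replaced by a contractible manifold. Since the cabling formula is proved over
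$\Z/2\Z$, we also make no claim about other coefficients.

\subsection*{Organization}
In Section~\ref{sec:prelim}, we set up the algebra and decompose some tensor
products. In Section~\ref{sec:cables}, we describe the complexes of $K_0$ and
$J_q$, state the local result, and deduce Theorem~\ref{thm:main} from it. We
prove the local result by direct computation in Section~\ref{sec:computation}.
Finally, Section~\ref{sec:residues} contains the proofs of
Theorem~\ref{thm:residues} and Corollary~\ref{cor:function}.

\section{Algebraic preliminaries}
\label{sec:prelim}

\subsection{Closed complexes}

Let $\cS=\F[U,V]$, let $W=UV$, and let $\cR=\cS/(W)$. By a \emph{complex} over
$\cS$ or $\cR$ we mean a finitely generated free module, bigraded by
$(\gr_U,\gr_V)$, with a differential of bidegree $(-1,-1)$. Here $U$ and $V$
have bidegrees $(-2,0)$ and $(0,-2)$. Equivalently, a complex is a bigraded
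type~$D$ structure. The Alexander grading is $A=(\gr_U-\gr_V)/2$, so that
$A(U^aV^b)=b-a$. We write $C^*$ for the dual of $C$, and $\overline C$ for its
\emph{conjugate}, obtained by exchanging $U$ with $V$ and $\gr_U$ with $\gr_V$.

A knot $K\subset S^3$ has a complex $\CFK(K)$ over $\cS$, with reduction
$\CFKR(K)$ over $\cR$ \cite{OS04c,Ras03}. Up to homotopy equivalence, $\CFK(K)$
is self-conjugate, $\CFK(-K)$ is its dual, and connected sum corresponds to
tensor product; see \cite{Zem19} for these statements over $\cS$.

Up to homotopy, a complex over $\cR$ is a direct sum of indecomposable
complexes in a unique way. The indecomposable ones correspond to connected
immersed curves with indecomposable local systems \cite[Theorem~1]{KWZ23}. Let
$\cG$ be the free abelian group on the indecomposable complexes over $\cR$,
taken up to homotopy equivalence and shifts of the bigrading. It is a
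commutative ring under tensor product, with unit $1=\cR$, and duality and
conjugation are ring involutions. We use the same symbol for a complex over
$\cS$, its reduction over $\cR$, and its class in $\cG$, and we suppress grading
shifts.

A complex $N$ over $\cR$ is \emph{closed} if its homology is finite-dimensional.
In this case, we set
\[
  \lambda(N)=\dim_\F H_*(N),
\]
and we extend $\lambda$ linearly to the subgroup of $\cG$ spanned by closed
complexes.

\begin{lemma}
\label{lem:closed}
Let $N$ be closed, and let $C$ be any complex over $\cR$. Then $C\otimes N$,
$\overline N$, and $N^*$ are closed, and
$\lambda(N)=\lambda(\overline N)=\lambda(N^*)$ is even.
\end{lemma}

\begin{proof}
A complex is closed if and only if it becomes contractible after inverting $U$
and after inverting $V$. This property is preserved by the three operations.
Clearly $\lambda(\overline N)=\lambda(N)$. Since $\cR$ is Gorenstein, local
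duality identifies $H_*(N^*)$ with the $\F$-linear dual of $H_*(N)$.

Each generator of $N$ has exactly one monomial multiple in each Alexander
grading $s$, and multiplication by monomials preserves $\gr_U$ modulo $2$. So
the Euler characteristic of the part $N_s$ in grading $s$ is independent of $s$.
It vanishes for large $s$, and therefore every $H_*(N_s)$ has even dimension.
\end{proof}

Let $\cN\subset\cG$ be the subgroup generated by the elements $N+\overline N$
with $N$ closed. By Lemma~\ref{lem:closed}, $\cN$ is preserved by duality and by
multiplication by self-conjugate elements, and
\begin{equation}
\label{eq:null}
  \lambda(N)\equiv0\pmod4\qquad\text{for all }N\in\cN.
\end{equation}
Note that $2N\in\cN$ whenever $N$ is closed and self-conjugate.

\begin{lemma}
\label{lem:W}
Let $C$ be a complex over $\cS$ whose homology $H$ is finite-dimensional. Then
its reduction over $\cR$ is closed, and
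\[
  \lambda(C)=2\bigl(\dim H-\rk(W\colon H\to H)\bigr).
\]
\end{lemma}

\begin{proof}
Use the long exact sequence of $0\to C\xrightarrow{W}C\to C/WC\to0$.
\end{proof}

\subsection{Staircases and rectangles}

Given a sequence $\bs=((\alpha_1,\beta_1),\dotsc,(\alpha_n,\beta_n))$ of pairs
of positive integers, called \emph{steps}, the \emph{staircase} $\St(\bs)$ is
the complex over $\cS$ with basis $x_0,\dotsc,x_n,y_1,\dotsc,y_n$ and
\[
  \partial y_i=U^{\alpha_i}x_{i-1}+V^{\beta_i}x_i,\qquad\partial x_i=0.
\]
It is the minimal free resolution of a monomial ideal. If $K$ is a positive
torus knot, and the successive differences of the exponents in its Alexander
polynomial are $\alpha_1,\beta_1,\dotsc,\alpha_n,\beta_n$, then
$\CFK(K)\simeq\St(\bs)$ \cite{OS05}. We write $\St(\alpha,\beta)$ for a
staircase with one step.

The \emph{rectangle} $\square_{a,b}$ is the Koszul complex of $(U^a,V^b)$. It
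has four generators, and
\[
  \partial w=U^ap+V^bq,\qquad\partial p=V^bd,\qquad\partial q=U^ad.
\]
It is closed and self-dual, with conjugate $\square_{b,a}$. Staircases and
rectangles are indecomposable over $\cR$, as their curves are connected. We
abbreviate
\[
  E=\St(1,1)\simeq\CFK(T_{2,3}),\qquad B=\square_{1,1}.
\]

\begin{lemma}
\label{lem:insert}
Suppose that $\alpha_i\le\alpha$ and $\beta_i\ge\beta$ for $i\le k$, and that
$\alpha_i\ge\alpha$ and $\beta_i\le\beta$ for $i>k$. Let $\bs'$ be obtained from
$\bs$ by inserting $(\alpha,\beta)$ after the $k$th step. Then
\[
  \St(\alpha,\beta)\otimes\St(\bs)\cong\St(\bs')\oplus\bigoplus_{i=1}^n
  \square_{\min(\alpha,\alpha_i),\,\min(\beta,\beta_i)}.
\]
\end{lemma}

\begin{proof}
Let $a_0,a_1,c$ be the basis of $\St(\alpha,\beta)$, with
$\partial c=U^\alpha a_0+V^\beta a_1$. The elements
\[
  a_0x_0,\dotsc,a_0x_k,\ a_1x_k,\dotsc,a_1x_n,\qquad
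  a_0y_1,\dotsc,a_0y_k,\ cx_k,\ a_1y_{k+1},\dotsc,a_1y_n
\]
span a copy of $\St(\bs')$. For $i\le k$, the element $w_i=cy_i$ and the
elements
\[
  p_i=cx_{i-1}+U^{\alpha-\alpha_i}a_0y_i,\quad
  q_i=a_1y_i+V^{\beta_i-\beta}cx_i,\quad
  d_i=a_1x_{i-1}+U^{\alpha-\alpha_i}V^{\beta_i-\beta}a_0x_i
\]
span a copy of $\square_{\alpha_i,\beta}$. For $i>k$, the element $w_i=cy_i$ and
the elements
\[
  p_i=a_0y_i+U^{\alpha_i-\alpha}cx_{i-1},\quad
  q_i=cx_i+V^{\beta-\beta_i}a_1y_i,\quad
  d_i=a_0x_i+U^{\alpha_i-\alpha}V^{\beta-\beta_i}a_1x_{i-1}
\]
span a copy of $\square_{\alpha,\beta_i}$. The first terms of all these elements
run once through the product basis, and the change of basis is triangular.
\end{proof}

\begin{lemma}
\label{lem:rect}
The following hold over $\cS$, up to homotopy equivalence.
\begin{enumerate}
\item $\St(\alpha,\beta)\otimes\St(\alpha,\beta)^*$ is the sum of $\cS$ and two
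copies of $\square_{\alpha,\beta}$.
\item $\square_{a,b}\otimes\square_{a',b'}$ is the sum of four copies of
$\square_{\min(a,a'),\min(b,b')}$.
\item If $\alpha+\beta\ge a+b$, then $\St(\alpha,\beta)\otimes\square_{a,b}$ and
$\St(\alpha,\beta)^*\otimes\square_{a,b}$ are sums of rectangles
$\square_{a',b'}$ with $a'\le a$ and $b'\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the three summands are spanned by $a_0a_0^*+a_1a_1^*+cc^*$, by
\[
  ca_0^*,\quad a_0a_0^*+cc^*,\quad a_1a_0^*,\quad a_1c^*,
\]
and by
\[
  ca_1^*,\quad a_0a_1^*,\quad a_1a_1^*+cc^*,\quad a_0c^*.
\]
For (2), note that the Koszul complex of $(U^a,U^{a'})$ is isomorphic to that of
$(U^{\min(a,a')},0)$, and likewise for $V$.

For (3), either $\beta\ge b$ or $\alpha\ge a$, and by symmetry we may assume the
former. The first product is the cone of
$(U^\alpha,V^\beta)\colon\square_{a,b}\to\square_{a,b}\oplus\square_{a,b}$.
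Since $V^\beta$ is nullhomotopic on $\square_{a,b}$, this cone is the sum of
$\square_{a,b}$ and the Koszul complex of $(U^\alpha,U^a,V^b)$. The latter is
two copies of $\square_{\min(\alpha,a),b}$. The second product is dual to the
first.
\end{proof}

\section{The knot Floer complexes of the two cables}
\label{sec:cables}

\subsection{The complex associated to the companion}

\begin{proposition}
\label{prop:companion}
In $\cG$, we have
\[
  \CFKR(K_0)=1+\sum_{a+b\le4}m_{a,b}\,\square_{a,b},
\]
where $m_{a,b}=m_{b,a}\ge0$, $m_{1,1}$ is even, and $m_{2,2}$ is odd.
\end{proposition}

\begin{proof}
Let $s_i=\St(i,4-i)$ for $i=1,2,3$. Let $\cB\subset\cG$ be the span of the
$\square_{a,b}$ with $a+b\le4$, and let $\cA$ be the subring generated by $\cB$,
the $s_i$, and the $s_i^*$. By Lemma~\ref{lem:rect}, $\cB$ is an ideal of $\cA$,
and $s_is_i^*\equiv1\pmod\cB$.

The steps of $T_{4,5}$ are $(1,3),(2,2),(3,1)$, and those of $T_{4,9}$ are
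\[
  (1,3),\ (1,3),\ (2,2),\ (2,2),\ (3,1),\ (3,1).
\]
Applying Lemma~\ref{lem:insert} one step at a time, we see that the two
complexes lie in $\cA$, and are congruent modulo $\cB$ to $s_1s_2s_3$ and
$(s_1s_2s_3)^2$ respectively. Hence $\CFKR(K_0)\equiv1\pmod\cB$. The
coefficients $m_{a,b}$ are multiplicities of summands, so they are nonnegative,
and they are symmetric because the complex is self-conjugate.

Counting generators gives $1+4\sum m_{a,b}=7\cdot7\cdot13=637$. So
$\sum m_{a,b}=159$, and $m_{1,1}+m_{2,2}$ is odd. Next, $\square_{a,b}$
contributes $\pm t^j(1-t^a)(1-t^b)$ to the Alexander polynomial, for some $j$.
At $t=-1$, this is $\pm4$ if $a$ and $b$ are both odd, and $0$ otherwise.
Therefore
\[
  \det K_0\equiv\pm1+4(m_{1,1}+m_{1,3}+m_{3,1})\equiv\pm1+4m_{1,1}\pmod8.
\]
Since $\det K_0=5\cdot5\cdot9\equiv1\pmod8$, the number $m_{1,1}$ is even.
\end{proof}

\subsection{The complexes associated to the cables}
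\label{ssec:cables}

The complex $\CFKR(K)$ and the immersed multicurve $\gamma_K$ of \cite{HRW24}
determine each other \cite[Theorems~1 and~2]{KWZ23}. We recall the dictionary,
in the conventions of \cite{HW23}. The multicurve lies in a cylinder, with pegs
placed at unit intervals along a vertical line. Generators are the points where
the curve crosses this line. An arc that passes $k$ pegs on the right is an
arrow $U^k$ pointing up, and an arc that passes $k$ pegs on the left is an arrow
$V^k$ pointing down. Components correspond to direct summands, the summand $\cR$
is a horizontal curve, and conjugation is rotation by $\pi$.

\begin{theorem}[Hanselman--Watson {\cite[Theorem~1]{HW23}}]
\label{thm:HW}
The multicurve of the $(p,q)$-cable of $K$ is obtained as follows. Place $p$
copies of $\gamma_K$ from left to right, each stretched vertically by a factor
of $p$, and each $q$ units lower than the one before. Join the loose ends of
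consecutive copies. Then slide all pegs horizontally onto one vertical line,
dragging the curves along.
\end{theorem}

Let $w$ and $w'$ be words of the same length in the letters $\lt$ and $\rt$,
with different first letters and different last letters. We denote by $L(w,w')$
the closed curve that runs down past a string of consecutive pegs, on the sides
prescribed by $w$, and comes back up past the same pegs, on the sides prescribed
by $w'$. Both words are read from top to bottom. Thus, the maximal runs of a
single letter are the arrows of the complex, and conjugation reverses the words
and exchanges the two letters. For example,
\[
  \square_{a,b}=L(\lt^b\rt^a,\ \rt^a\lt^b).
\]

Let $p=3$ and $q\equiv1\pmod3$. In Theorem~\ref{thm:HW}, each $L(w,w')$ gives
three closed curves, and two new pegs appear between any two consecutive old
ones. The left copy passes both new pegs on their left, and the right copy
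passes both on their right. As for the middle copy, the pegs of the $j$th copy
have heights congruent to $-jq$ modulo $3$, so the upper new peg comes from the
right copy and the lower one from the left copy. The three curves are therefore
obtained by inserting
\begin{equation}
\label{eq:insert}
  \lt\lt,\qquad\lt\rt,\qquad\text{or}\qquad\rt\rt,
\end{equation}
respectively, between every two consecutive letters of $w$ and of $w'$. The
middle copy of $\square_{2,2}$ is the self-conjugate curve
\begin{equation}
\label{eq:Z}
  Z=L(\lt\lt\rt\lt\lt\rt\rt\lt\rt\rt,\ \rt\lt\rt\rt\lt\rt\lt\lt\rt\lt).
\end{equation}

\begin{proposition}
\label{prop:cables}
There is a closed complex $X$, with $X\equiv Z\pmod\cN$, such that
\[
  \CFKR(J_1)=1+X,\qquad\CFKR(J_{-2})=E^*+X.
\]
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:HW} to each summand in
Proposition~\ref{prop:companion}. The horizontal curve is the curve of the
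unknot, so it becomes the curve of $T_{3,q}$. This is $1$ for $q=1$ and $E^*$
for $q=-2$. Since $1\equiv-2\pmod3$, the rectangles give the same closed complex
$X$ in both cases.

Conjugation exchanges the first and last words in \eqref{eq:insert}, and fixes
the second. So the three copies of $\square_{a,b}$ are conjugate to the three
copies of $\square_{b,a}$, taken in the opposite order. Modulo $\cN$, only the
middle copies of $\square_{1,1}$ and $\square_{2,2}$ remain. These are
self-conjugate, and their multiplicities are even and odd respectively.
\end{proof}

\subsection{Proof of the main theorem}

From now on, let $T$ denote the staircase of $T_{5,8}$. The following local
statement is the heart of the proof.

\begin{proposition}
\label{prop:local}
We have
\[
  \lambda(TZ)+\lambda(T^*Z)+\lambda(ETZ)+\lambda(ET^*Z)\equiv2\pmod4.
\]
\end{proposition}

We postpone its proof to Section~\ref{sec:computation}. To pass from knots to
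surgeries, recall that the complex $\Ah_s(K)$ in the surgery formula is the part
of $\CFKR(K)$ in Alexander grading $s$. By \cite[Section~9]{OS11}, if the
concordance invariant $\nu(K)$ is positive and $n\ge1$, then
\begin{equation}
\label{eq:surgery}
  \rk\HFh\bigl(S^3_{1/n}(K)\bigr)=2n\bigl(2\nu(K)-1\bigr)-1
  +n\sum_{s\in\Z}\bigl(\dim H_*(\Ah_s(K))-1\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $P_1$ and $P_{-2}$ are concordant to $T_{5,8}$. Their $1/n$-surgeries are
therefore homology cobordant \cite{Gor75}, and so $Y_n$ bounds an integer
homology ball.

By Proposition~\ref{prop:cables}, and because $EE^*=1+2B$, we have
$\CFKR(P_q)=T+N_q$, where
\begin{align*}
  N_1&=T\,(X+X^*+XX^*),\\
  N_{-2}&=T\,(2B+EX+E^*X^*+XX^*)
\end{align*}
are closed. The term $TXX^*$ cancels in the difference. Since $T$ and $E$ are
self-conjugate, we may replace $X$ by $Z$ modulo $\cN$, which gives
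\[
  N_1-N_{-2}\equiv TZ+TZ^*-ETZ-E^*TZ^*\pmod\cN.
\]
The complexes $TZ^*$ and $E^*TZ^*$ are dual to $T^*Z$ and $ET^*Z$. By
Lemma~\ref{lem:closed}, all values of $\lambda$ are even and are unchanged by
duality. So \eqref{eq:null} and Proposition~\ref{prop:local} give
\begin{equation}
\label{eq:difference}
  \lambda(N_1)-\lambda(N_{-2})\equiv2\pmod4.
\end{equation}

The homology of $T$ over $\cR$ is one-dimensional in every Alexander grading,
and $\nu(P_q)=\nu(T_{5,8})=14$. Hence \eqref{eq:surgery} reads
\[
  \rk\HFh\bigl(S^3_{1/n}(P_q)\bigr)=n\bigl(54+\lambda(N_q)\bigr)-1.
\]
These two ranks are odd, and both are congruent to $-1$ modulo $n$. When $n$ is
odd, they differ by $2$ modulo $4$, by \eqref{eq:difference}. Their product,
which is $\rk\HFh(Y_n)$, is therefore $3$ modulo $4$ and $1$ modulo $n$.
\end{proof}

\section{The local congruence via direct computation}
\label{sec:computation}

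In this section, we prove Proposition~\ref{prop:local}. We lift $Z$ to a free
resolution of a twelve-dimensional module, so that each pairing can be read off
from a small linear map.

\subsection{The module associated to $Z$}

Index the generators of $Z$ by their Alexander gradings. The first word in
\eqref{eq:Z} crosses the vertical line at $x_3,x_2,x_0,x_{-2},x_{-3}$. The
second crosses it at $y_4,y_3,y_1,y_0,y_{-1},y_{-3},y_{-4}$. The two strands
meet at $y_5$ and $y_{-5}$. The differential is
\begin{align*}
  \partial x_2&=Ux_3+V^2x_0,&\partial x_{-2}&=U^2x_0+Vx_{-3},\\
  \partial y_4&=Uy_5+Vy_3,&\partial y_{-4}&=Uy_{-3}+Vy_{-5},\\
  \partial y_1&=U^2y_3+Vy_0,&\partial y_{-1}&=Uy_0+V^2y_{-3},\\
  \partial y_5&=V^2x_3,&\partial y_{-5}&=U^2x_{-3}.
\end{align*}

Consider the monomial ideals
\[
  I=(V^3,\ UV,\ U^3)\ \supset\ I'=(V^5,\ UV^4,\ U^3V^3,\ U^4V,\ U^5)
\]
in $\cS$, and let $M=I/I'$.

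\begin{lemma}
\label{lem:lift}
The complex $Z$ is the reduction modulo $W$ of the minimal free resolution of
$M$.
\end{lemma}

\begin{proof}
The first row above is the staircase resolving $I$, and the second and third
rows form the staircase resolving $I'$. The inclusion $I'\subset I$ is covered
by the chain map
\[
  y_5\mapsto V^2x_3,\quad y_4\mapsto0,\quad y_3\mapsto UVx_3,\quad
  y_1\mapsto U^2Vx_2,\quad y_0\mapsto U^2V^2x_0,
\]
extended to negative indices by conjugation. The cone of this map is a minimal
free resolution of $M$. Modulo $W$, only the values on $y_{\pm5}$ survive, and
these give the last row.
\end{proof}

We now regard $Z$ as this complex over $\cS$. The module $M$ has the following
monomial basis, listed by Alexander grading:
\[
\begin{array}{c|ccccc}
  s&0&1&2&3&4\\ \hline
  M_s&UV,\ U^2V^2&UV^2,\ U^2V^3&UV^3&V^3&V^4\\
  M_{-s}&&U^2V,\ U^3V^2&U^3V&U^3&U^4
\end{array}
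\]
Thus $\dim M=12$, and $M_s=0$ for $|s|\ge5$. Multiplication by $W$ is nonzero on
exactly three of these monomials, namely $UV$, $UV^2$, and $U^2V$.

Let $C$ be a self-conjugate staircase or the dual of one, with its Alexander
grading centered at zero. Then $C\otimes Z$ is quasi-isomorphic to the two-term
complex $C\otimes_\cS M$. Let $\rho(C)$ be the rank of $W$ on the part of
$H_*(C\otimes_\cS M)$ in Alexander grading zero.

\begin{lemma}
\label{lem:rho}
For such $C$, we have $\lambda(CZ)\equiv2\rho(C)\pmod4$.
\end{lemma}

\begin{proof}
The space $C\otimes_\cS M$ has even dimension, and so does its homology.
Conjugation commutes with $W$ and exchanges the gradings $s$ and $-s$, so the
total rank of $W$ on homology is congruent to $\rho(C)$ modulo $2$. Now apply
Lemma~\ref{lem:W}.
\end{proof}

\subsection{Three staircases}

The semigroup generated by $5$ and $8$ consists of
\[
  0,\ 5,\ 8,\ 10,\ 13,\ 15,\ 16,\ 18,\ 20,\ 21,\ 23,\ 24,\ 25,\ 26,
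\]
and all integers from $28$ on. So the steps of $T$ are
\[
  (1,4),\ (1,2),\ (1,1),\ (1,2),\ (1,1),\ (2,1),\ (1,1),\ (2,1),\ (4,1).
\]
Let $T_-$ be obtained from $T$ by deleting the middle step, and $T_+$ by
repeating it. Lemma~\ref{lem:insert} gives $ET=T_++9B$ and $ET_-=T+8B$. Dualize
the second identity and multiply it by $E$. Since $EE^*=1+2B$, we obtain
\[
  ET^*=T_-^*+2BT_-^*-8EB\equiv T_-^*\pmod\cN.
\]
The rectangle $B$ resolves $\F$, and $Z$ is minimal. So the homology of
$B\otimes Z$ over $\cS$ has dimension $14$ and is killed by $W$, and
$\lambda(BZ)=28$ by Lemma~\ref{lem:W}. It follows that
\begin{equation}
\label{eq:reduce}
  \lambda(ETZ)\equiv\lambda(T_+Z),\qquad
  \lambda(ET^*Z)\equiv\lambda(T_-^*Z)\pmod4.
\end{equation}

In each of the three staircases, let $e_s$ denote the generator in Alexander
grading $s$. Call it a \emph{source} if $\partial e_s\ne0$, and a \emph{sink}
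otherwise. If $e_s$ is a source, and $s'<s<s''$ are the adjacent gradings that
occur, then
\[
  \partial e_s=U^{s''-s}e_{s''}+V^{s-s'}e_{s'}.
\]
The gradings with $|s|\le5$ are as follows:
\[
\begin{array}{c|c|c}
  &\text{sinks}&\text{sources}\\ \hline
  T_-&0,\ \pm3,\ \pm5&\pm2,\ \pm4\\
  T&\pm1,\ \pm4&0,\ \pm3,\ \pm5\\
  T_+&0,\ \pm2,\ \pm5&\pm1,\ \pm4
\end{array}
\]
Only the generators with $|s|\le4$ contribute to Alexander grading zero after
pairing with $M$.

\subsection{The four pairings}

\begin{lemma}
\label{lem:four}
We have $\rho(T)=\rho(T_+)=\rho(T^*)=1$ and $\rho(T_-^*)=0$.
\end{lemma}

\begin{proof}
For a staircase $C$, the grading zero part of $C\otimes M$ is
$\bigoplus_se_s\otimes M_{-s}$, and the differential goes from the sources to
the sinks. The grading zero part of $C^*\otimes M=\Hom(C,M)$ consists of the
functions $\varphi$ with $\varphi(e_s)\in M_s$, and the differential
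$\delta\varphi=\varphi\circ\partial$ goes from the functions on the sinks to the
functions on the sources. In each case, the homology is the direct sum of a
kernel and a cokernel. We leave out the formulas that follow from the displayed
ones by conjugation.

\emph{The complex $T\otimes M$.} The differential is given by
\begin{align*}
  e_0\otimes UV&\mapsto e_1\otimes U^2V+e_{-1}\otimes UV^2,\\
  e_0\otimes U^2V^2&\mapsto e_1\otimes U^3V^2+e_{-1}\otimes U^2V^3,\\
  e_{-3}\otimes V^3&\mapsto e_{-1}\otimes U^2V^3+e_{-4}\otimes V^4.
\end{align*}
It is an injection of a four-dimensional space into a six-dimensional one. The
classes of $e_{-1}\otimes UV^2$ and $e_{-1}\otimes U^2V^3$ form a basis of the
cokernel, and $W$ takes the first to the second. So $\rho(T)=1$.

\emph{The complex $T_+\otimes M$.} The differential is given by
\[
  e_{-1}\otimes UV^2\mapsto e_0\otimes U^2V^2+e_{-2}\otimes UV^3,\qquad
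  e_{-1}\otimes U^2V^3\mapsto0,\qquad e_{-4}\otimes V^4\mapsto0.
\]
The kernel is spanned by the last two elements and their conjugates, and is
killed by $W$. On the target, the image of $W$ is spanned by
$e_0\otimes U^2V^2$, which is not a boundary. So $\rho(T_+)=1$.

\emph{The complex $\Hom(T,M)$.} The differential is a map
\[
  M_1\oplus M_{-1}\oplus M_4\oplus M_{-4}\to M_0\oplus M_3\oplus M_{-3},
\]
given by
\[
  \delta\varphi(e_0)=U\varphi(e_1)+V\varphi(e_{-1}),\qquad
  \delta\varphi(e_3)=U\varphi(e_4)+V^2\varphi(e_1)=0.
\]
Its image is spanned by $U^2V^2\in M_0$, which also spans the image of $W$ on
the target. So $W$ kills the cokernel. The kernel consists of those $\varphi$
for which the coefficient of $UV^2$ in $\varphi(e_1)$ equals the coefficient of
$U^2V$ in $\varphi(e_{-1})$. The function $W\varphi$ depends only on this common
coefficient, and is nonzero when the coefficient is $1$. So $\rho(T^*)=1$.

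\emph{The complex $\Hom(T_-,M)$.} The differential is a map
\[
  M_0\oplus M_3\oplus M_{-3}\to M_2\oplus M_{-2}\oplus M_4\oplus M_{-4},
\]
given by
\[
  \delta\varphi(e_2)=U\varphi(e_3)+V^2\varphi(e_0),\qquad
  \delta\varphi(e_4)=V\varphi(e_3).
\]
The target is killed by $W$. Suppose that $\delta\varphi=0$. Since
$V\colon M_3\to M_4$ is injective, the second equation gives $\varphi(e_3)=0$.
The first then gives $V^2\varphi(e_0)=0$, so $UV$ does not appear in
$\varphi(e_0)$. Hence $W\varphi=0$, and $\rho(T_-^*)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By \eqref{eq:reduce} and Lemma~\ref{lem:rho}, the sum is congruent modulo $4$ to
\[
  2\bigl(\rho(T)+\rho(T^*)+\rho(T_+)+\rho(T_-^*)\bigr),
\]
which equals $6$ by Lemma~\ref{lem:four}.
\end{proof}

\begin{remark}
\label{rmk:why}
The computation explains the choice of knots. If $W$ acted on $M$ by zero, then
all four values of $\rho$ would vanish. This is what happens for the middle copy
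of $\square_{1,1}$, and it is the reason for building $K_0$ so as to contain
$\square_{2,2}$ an odd number of times. The knot $T_{5,8}$ is chosen so that
$T_-$ has a source in grading $4$. For $T_{3,5}$, the first three cases in the
proof of Lemma~\ref{lem:four} are unchanged, but this source is missing. Then
$\rho(T_-^*)=1$, and the sum in Proposition~\ref{prop:local} is divisible by
$4$.
\end{remark}

\section{Hyperbolic examples and other residues}
\label{sec:residues}

To prove Theorem~\ref{thm:residues}, we need to modify a homology sphere while
keeping track of its rank modulo a given integer. The following consequence of
the surgery formula is of a standard kind; we include a proof since the ambient
manifold need not be an $L$-space.

\begin{lemma}
\label{lem:slice}
Let $Y$ be an integer homology sphere, and let $K\subset Y$ be concordant in
$Y\times[0,1]$ to an unknot. For $n\ge1$, the manifold $Y_{1/n}(K)$ is homology
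cobordant to $Y$, and
\[
  \rk\HFh\bigl(Y_{1/n}(K)\bigr)=\rk\HFh(Y)
  +n\sum_{s\in\Z}\bigl(\dim H_*(\Ah_s(K))-\rk\HFh(Y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $O$ be the unknot. Surgery along the concordance gives a homology cobordism
from $Y_{1/n}(K)$ to $Y_{1/n}(O)=Y$.

Let $v_s,h_s\colon H_*(\Ah_s(K))\to\HFh(Y)$ be the maps in the surgery formula.
We claim that $v_s$ is surjective for $s\ge0$, and that $h_s$ is surjective for
$s\le0$. For large $N$, these maps are induced by the reversed $2$-handle
cobordism from $Y_N(K)$ to $Y$, in two $\mathrm{Spin}^c$ structures determined
by $s$ \cite{OS04c,OS08}. In the trace of $N$-surgery on $O$, the concordance
and the core of the handle form a disk bounded by $K$. A neighborhood of $Y$
together with this disk is the trace of $N$-surgery on $K$, and its complement
is an integer homology cobordism between $Y_N(K)$ and $Y_N(O)$. By the
composition law \cite{OS06}, the maps $v_s$ and $h_s$ for $O$ factor through
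those for $K$. For $O$, they are isomorphisms in the stated ranges, which proves
the claim.

By \cite[Theorem~1.1]{OS11}, for large $b$, the group $\HFh(Y_{1/n}(K))$ is the
sum of the kernel and the cokernel of a map
\[
  D\colon\bigoplus_{-nb\le i<n(b+1)}H_*(\Ah_{\lfloor i/n\rfloor}(K))
  \longrightarrow\bigoplus_{-nb<i<n(b+1)}\HFh(Y).
\]
Here, the $i$th summand of the domain maps by $v$ to the $i$th summand of the
target, and by $h$ to the $(i+1)$st, whenever these are present. The summands of
the target with $i\ge0$ lie in the image, by downward induction using $v$. Those
with $i\le0$ lie in the image, by upward induction using $h$. So $D$ is
surjective, and the formula follows by counting dimensions.
\end{proof}

For example, the square knot $Q=T_{2,3}\mathbin{\#}-T_{2,3}$ is slice, and
$\CFKR(Q)=1+2B$ with $\lambda(B)=2$. So $S^3_{1/j}(Q)$ bounds a homology ball,
and
\begin{equation}
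\label{eq:square}
  \rk\HFh\bigl(S^3_{1/j}(Q)\bigr)=1+4j\qquad\text{for all }j\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:residues}]
Let $n$ be the largest odd divisor of $m$, and put $a=\rk\HFh(Y)$ and
$c=\rk\HFh(Y_n)$. The number $a$ is odd and coprime to $m$. By
Theorem~\ref{thm:main}, $c\equiv3\pmod4$ and $c\equiv1\pmod n$. So both are
units modulo $4m$. Choose $\epsilon\in\{0,1\}$ with $ac^\epsilon\equiv r\pmod4$.
Then there is a $j\ge1$ with
\[
  ac^\epsilon(1+4j)\equiv r\pmod{4m}.
\]
Let $Y''$ be the connected sum of $Y$, $S^3_{1/j}(Q)$, and $\epsilon$ copies of
$Y_n$. It is homology cobordant to $Y$, and $\rk\HFh(Y'')\equiv r\pmod{4m}$ by
\eqref{eq:square}.

Myers \cite{Mye83} proved that every knot in a closed, oriented $3$-manifold is
concordant to a knot with hyperbolic exterior. Let $K\subset Y''$ be such a
knot, concordant to the unknot. By Lemma~\ref{lem:slice}, the manifolds
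$Y''_{1/(4mk)}(K)$, for $k\ge1$, are homology cobordant to $Y$ and have rank
congruent to $r$ modulo $4m$. By Thurston's hyperbolic Dehn surgery theorem
\cite{Thu79}, all but finitely many of them are hyperbolic, and infinitely many
are distinct.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:function}]
Suppose that $f(\rk\HFh(Y))$ is a homology cobordism invariant. By
\eqref{eq:square}, $f(a)=f(1)$ whenever $a\equiv1\pmod4$. If instead
$a=\rk\HFh(Y)\equiv3\pmod4$, then $Y\mathbin{\#}Y_1$ is homology cobordant to
$Y$ and has rank $1$ modulo $4$, by Theorem~\ref{thm:main}. So $f(a)=f(1)$ in
this case too.
\end{proof}

\end{document}
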